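# Exact quark-mass dependence of the singlet Higgs-photon form factor at four loops and beyond for many light flavours

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the contribution to $H\to\gamma\gamma$ in which the Higgs boson couples to a massive quark and the photons couple to a massless one. Its exact mass dependence has been known only at three loops. We determine the terms with the highest power of the number $n_l$ of light flavours at every loop order, for arbitrary quark and Higgs-boson masses. The result is a convergent two-fold integral of the one-loop Higgs-gluon vertex against two explicit dilogarithmic kernels. We also give the first two terms of the large-mass expansion to all orders in closed form, and show that the leading power of the high-energy limit is free of mass logarithms.

## 1 Introduction

The two-photon decay is one of the most precisely measured Higgs-boson channels. It is induced by loops, so its QCD corrections depend non-trivially on the quark mass.

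The two-loop form factor is known analytically [1]. At three loops, the large-mass expansion [2] was followed by an analytic result for the light-fermion terms [3] and by the complete numerical result of Niggetiedt [4]. The related Higgs-gluon form factor has since been computed with two different quark masses [5].

Beyond three loops, the published results known to us are expansions or limits. Davies and Herren obtained four terms of the large-mass expansion at four loops [6]. Sturm computed five-loop terms in the heavy-top limit, with both photons attached to the top quark [7]. Boito, das Neves and Piclum found two terms of the large-mass expansion to all orders in the large-$\beta_0$ limit, for non-singlet diagrams only [8]. The singlet diagrams, in which the Higgs boson and the photons couple to different quark loops, can dominate the three-loop correction [2, 8].

Here we extend the exact three-loop singlet coefficient $\mathcal C^{(2,3)}$ of Refs. [3, 4] to four loops and all higher orders, at leading power of $n_l$. This is one gauge-invariant flavour structure, not the complete four-loop form factor.

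The derivation is analytic and uses several established tools:

- bubble chains as weights in the gluon virtuality [9];
- the simplicity of propagators in a self-dual field [10];
- the Laplace equation for triangle integrals [11];
- integration by parts, with the periodic ambiguity of the recurrences fixed by analyticity [12].

Section 2 fixes the notation and Section 3 presents the results. The derivations are given in the appendices.

## 2 Definitions

We adopt the conventions of Ref. [4],

$$
-i\mathcal M=i\big[(\epsilon_1\!\cdot p_2)(\epsilon_2\!\cdot p_1)-(\epsilon_1\!\cdot\epsilon_2)(p_1\!\cdot p_2)\big]\frac1v\frac{\alpha_{\rm em}}{\pi}Q_q^2\,\mathcal C ,
$$

$$
z=\frac{s}{4M^2}+i0,\qquad L_s=\ln(-4z),\qquad L_\mu=\ln\Big(-\frac{\mu^2}{s+i0}\Big).
$$

The massive quark has mass $M$ and charge $Q_q$, and $\alpha_s=\alpha_s^{(n_l)}(\mu)$ is the $\overline{\rm MS}$ coupling. The terms of interest are

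$$
\mathcal C\supset\sum_{k=1}^{n_l}\Big(\frac{Q_k}{Q_q}\Big)^2\sum_{n\ge0}\Big(\frac{\alpha_s}{\pi}\Big)^{n+2}n_l^{\,n}\,\mathcal S_n .\tag{2.1}
$$

Thus $\mathcal S_n$ is an $(n+3)$-loop coefficient, and $\mathcal S_0=\mathcal C^{(2,3)}$.

A diagram contributing to $\mathcal S_n$ has $n+2$ quark loops and $2(n+2)$ powers of the strong charge. Every quark loop needs at least two gluon vertices, so each has exactly two and the diagram is a ring. Rings with the photons on different loops vanish by Furry's theorem.

What remains is the three-loop singlet diagram with $n$ massless bubbles distributed over its two gluon lines. Current conservation removes the gauge parameter, and no mass counterterm contributes.

Let $\tau_i=k_i^2/s$ be the two gluon virtualities. Let $F(u_1,u_2;z)$ be $\mathcal S_0$ with the factor $\tau_1^{-u_1}\tau_2^{-u_2}$ inserted in the integrand. The integral over the gluon momentum converges, so the renormalised bubbles can be inserted in four dimensions. Each supplies a factor $\frac{\alpha_s}{\pi}\frac{T_Fn_l}{3}(\ln\tau_i-L_\mu-\frac53)$. Hence

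$$
\mathcal S_n=\Big(-\frac{T_F}{3}\Big)^n\sum_{i=0}^n\partial_{u_1}^{\,i}\partial_{u_2}^{\,n-i}\Big[e^{(L_\mu+5/3)u}F\Big]_{u_1=u_2=0},\qquad u=u_1+u_2 .\tag{2.2}
$$

We abbreviate

$$
w=\tfrac12(1-\tau_1-\tau_2),\qquad r^2=\tau_1\tau_2-w^2 .
$$

The quark mass enters only through the two form factors of the one-loop off-shell Higgs-gluon vertex,

$$
f=2\int dx\,dy\,\frac{1-4xy}{1-4z\,\Omega},\qquad g=-4\tau_1\int dx\,dy\,\frac{x(1-2x)}{1-4z\,\Omega}.\tag{2.3}
$$

Here $\Omega=xy+(1-x-y)(x\tau_1+y\tau_2)$, and the integrals run over $x,y\ge0$, $x+y\le1$. These standard functions can be expressed through dilogarithms [13].

## 3 Results

**Exact form factor.** For every $z\in\mathbb C\setminus[0,\infty)$,

$$
\boxed{F=N_cC_FT_F\int_{E\cup D}\frac{d\tau_1\,d\tau_2}{\tau_1^{1+u_1}\tau_2^{1+u_2}}\Big[(wf+g)\,K_1+\tfrac12 f\,K_2\Big]}\tag{3.1}
$$

The integral converges absolutely for ${\rm Re}\,u_i<1$ and ${\rm Re}\,u>-1$. Physical values are its boundary values at $z+i0$. The kernels $K_{1,2}$ do not depend on $z$ or on the loop order. They are defined on two regions.

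*Region $E$* is $|\sqrt{\tau_1}-\sqrt{\tau_2}|<1<\sqrt{\tau_1}+\sqrt{\tau_2}$. With $\xi=\frac12(1+\tau_1-\tau_2)+ir$, $r>0$ and $\xi'=1-\xi^*$,

$$
K_1=\frac r\pi(1+wI_E),\qquad K_2=\frac r\pi N_E,
$$

$$
I_E=-\frac2r\,{\rm Im}\Big[\xi\,{\rm Li}_2\tfrac1\xi+\xi'\,{\rm Li}_2\tfrac1{\xi'}\Big],\tag{3.2}
$$

$$
N_E=\frac23\Big\{r^2I_E-1-\frac1r{\rm Im}\Big[\tau_1({\rm Re}\,\xi)\,{\rm Li}_2\tfrac1\xi+\tau_2({\rm Re}\,\xi')\,{\rm Li}_2\tfrac1{\xi'}+\xi(1-\xi)\ln\big(1-\tfrac1\xi\big)\Big]\Big\}.\tag{3.3}
$$

*Region $D$* is $\sqrt{\tau_1}+\sqrt{\tau_2}<1$. With $\tau_1=\xi\chi$, $\tau_2=(1-\xi)(1-\chi)$, $0<\chi<\xi<1$ and $\delta=\xi-\chi$,

$$
K_1=wI_D,\qquad K_2=N_D,
$$

$$
I_D=2\big[\delta\ln\delta-\xi\ln\xi-(1-\chi)\ln(1-\chi)\big],\tag{3.4}
$$

$$
N_D=-\frac{\delta^2}6I_D-\frac13\Big[\tau_1(\xi+\chi)\ln\xi+\tau_2(2-\xi-\chi)\ln(1-\chi)\Big]-\frac23(1+\delta)\chi(1-\xi).\tag{3.5}
$$

In particular, the exact four-loop coefficient is

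$$
\mathcal S_1=\frac{N_cC_FT_F^2}{3}\int_{E\cup D}\frac{d\tau_1d\tau_2}{\tau_1\tau_2}\Big[\ln(\tau_1\tau_2)-2L_\mu-\frac{10}3\Big]\Big[(wf+g)K_1+\tfrac12fK_2\Big].\tag{3.6}
$$

The same integral covers a bubble of a decoupled quark of arbitrary mass $m$. For that bubble one replaces $\ln\tau_i-L_\mu-\frac53$ by $6\int_0^1dx\,x(1-x)\ln[1-x(1-x)s\tau_i/m^2]$.

**Large-mass expansion.** The moments of the kernels can be evaluated in closed form. Define

$$
p=u_1u_2,\qquad \varpi=(1-u_1)(1-u_2),\qquad c_i=\pi\cot\pi u_i,\qquad C=c_1+c_2,
$$

$$
\Psi=\psi(u_1)+\psi(1-u_1)-\psi(u_2)-\psi(1-u_2),\qquad G=\frac{\Gamma(1-u_1)\Gamma(1-u_2)\Gamma(u)}{\Gamma(1+u_1)\Gamma(1+u_2)\Gamma(2-u)},
$$

and

$$
j=\tfrac14\Psi^2-C\,[\psi(u)+\gamma_E]-\psi'(u_1)-\psi'(u_2)+\tfrac34(c_1^2+c_2^2)-\tfrac12c_1c_2+2\pi^2 .\tag{3.7}
$$

With the measure of Eq. (3.1), and by analytic continuation in $u_i$, the moments of $K_1$ and of $wK_1+\frac12K_2$ are respectively

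$$
\mathcal B=\frac{G}{(1-u)(2-u)}\Big[\varpi j-C\Big(\frac u2+\frac p{1-u}\Big)+\frac{u_1-u_2}2\Psi+(1-u)(2-u)\Big],\tag{3.8}
$$

$$
\begin{aligned}
\mathcal A=\frac{G}{2(1-u)(2-u)^2(3-u)}\Big\{&2\varpi(1+\varpi)j+\frac{5-3u+4p}{2}(u_1-u_2)\Psi+(1-u)(4-u)(1-u+2p)\\
&-C\Big[\frac{u(5-3u)}2+\frac{p(3-u^2)}{1-u}+\frac{2p\varpi(3-2u)}{(1-u)(2-u)}\Big]\Big\}.
\end{aligned}\tag{3.9}
$$

Let $h=\pi\Gamma(2+u)^2/[\sin(\pi u)\,\Gamma(4+2u)]$. Then $F=N_cC_FT_F\,[F_0-4zF_1+\dots]$, with

$$
F_0=\tfrac23\mathcal A(u_1,u_2)+(-4z)^u\,h,\tag{3.10}
$$

$$
\begin{aligned}
F_1={}&-\tfrac7{180}\mathcal A(u_1,u_2)-\tfrac{11}{180}\big[\mathcal A(u_1-1,u_2)+\mathcal A(u_1,u_2-1)\big]+\tfrac1{90}\mathcal B(u_1-1,u_2-1)\\
&-(-4z)^u\,h\,\frac{38+178u+78u^2+7u^3+21(2+u)(u_1-u_2)^2}{432(5+2u)} .
\end{aligned}\tag{3.11}
$$

These expressions hold to all loop orders. For $N_c=3$ and $L_\mu=0$, Eq. (2.2) gives

$$
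\mathcal S_0=\frac{L_s}3-\frac{13}6+\frac43\zeta_3+z\Big(\frac{19}{810}L_s-\frac{3493}{24300}+\frac{14}{45}\zeta_3\Big)+\dots,\tag{3.12}
$$

$$
\begin{aligned}
\mathcal S_1={}&-\frac{L_s^2}{18}+\frac{56}{27}-\frac5{54}\zeta_2-\frac{14}9\zeta_3-\frac{\zeta_4}{27}\\
&+z\Big(-\frac{19}{4860}L_s^2-\frac{407}{12150}L_s+\frac{557029}{2187000}-\frac{61}{4860}\zeta_2-\frac{29}{90}\zeta_3-\frac7{810}\zeta_4\Big)+\dots,
\end{aligned}\tag{3.13}
$$

$$
\mathcal S_2=\frac1{36}\Big[\frac{L_s^3}3+\frac{31}9L_s-95+8\zeta_2+\frac{545}9\zeta_3+\frac73\zeta_4+\frac{80}9\zeta_5-\frac83\zeta_2\zeta_3\Big]+\dots\tag{3.14}
$$

**High-energy limit.** For every $n$, the product $-4z\,\mathcal S_n$ has a finite limit as $z\to-\infty$ at fixed $L_\mu$. The limit is obtained by replacing $1-4z\Omega$ with $\Omega$ in Eq. (2.3). For $\mu^2=-s$, the leading power therefore contains no mass logarithm at any loop order.

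**Comparison with the literature.** Equation (3.12) agrees with Eq. (15) of Ref. [2], whose normalisation is $\mathcal C/2$. The absence of high-energy logarithms for $n=0$ agrees with Ref. [3].

At four loops, Eq. (8) of Ref. [6] is printed for five light flavours, so its $n_l$ term cannot be read off. A partial test is possible by replacing $-n_l/6$ with the full $\beta$-function coefficient $23/12$ in our result. At $\mu^2=s$, in the normalisation of Ref. [6], this gives the terms

$$
\frac{23}{72}\ln^2\frac s{M^2}+\frac{529}{1296}\pi^2+\frac{23}{9720}\pi^4+\frac{161}{1166400}\pi^4\frac s{M^2}.
$$

All four coefficients agree with that equation. Its other terms involve further colour structures, and we have not compared with the ancillary files of Ref. [6].

## 4 Conclusions and outlook

The leading-$n_l$ singlet contribution to the Higgs-photon form factor is now available with exact quark-mass dependence at every loop order. Equation (3.1) holds above threshold and in the bottom-quark regime, where the four-loop large-mass expansion does not converge. To our knowledge, the exact result for $n\ge1$, the all-order expressions (3.10) and (3.11), and the five-loop coefficient (3.14) are new.

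Lower powers of $n_l$ remain open, as do singlet diagrams with the photons on a massive loop. We have not determined whether Eq. (3.6) reduces to harmonic polylogarithms, as $\mathcal S_0$ does.

## A One-loop subamplitudes

In the appendices we use the mostly-plus metric, so that formulae take their Euclidean form. We set $q=p_1+p_2$ and choose units with $q^2=-s=1$. The gluon momenta obey $k_1+k_2+q=0$, $k_i^2=\tau_i$ and $k_1\cdot k_2=w$. We write $\int_K=\int d^4K/\pi^2$ and $\langle\,\cdot\,\rangle=\int_0^1d\alpha\,d\beta$, and a bar on a parameter means $\bar\alpha=1-\alpha$.

Take circular polarisations of equal helicity, transverse to both photon momenta, and let $\eta=\epsilon_1\cdot\epsilon_2$. The amplitude is then the term $\frac{\alpha_{\rm em}}\pi\frac HvQ_q^2\,\mathcal C\,\eta\,p_1\!\cdot p_2$ of the effective action.

**Massive loop.** Its contribution is $\frac{\alpha_sT_F}{\pi}\frac HvT_{\mu\nu}$. Apart from a multiple of $\delta_{\mu\nu}$, the Dirac trace is proportional to $(2l+k_1)_\mu(2l-k_2)_\nu+k_{2\mu}k_{1\nu}$.

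After the Feynman shift $l\to l-xk_1+yk_2$, the coefficients of $k_{2\mu}k_{1\nu}$ and $k_{1\mu}k_{1\nu}$ are $-f$ and $-g/\tau_1$. The Ward identity fixes the coefficient of $\delta_{\mu\nu}$. Terms with $k_{1\mu}$ or $k_{2\nu}$ vanish against the light loop, so we may use

$$
T_{\mu\nu}=(wf+g)\,\delta_{\mu\nu}-f\,k_{2\mu}k_{1\nu}.\tag{A.1}
$$

**Scalar propagator.** The field $A=\epsilon_1e^{ip_1x}+\epsilon_2e^{ip_2x}$ is self-dual. Let $P=-i\partial+A$, $X=x-y$, and

$$
\phi_i=\int_0^1d\alpha\,e^{ip_i\cdot(y+\alpha X)},\qquad \Phi=\sum_i(\epsilon_i\cdot X)\,\phi_i .
$$

Up to terms linear in each $\epsilon_i$, the propagator $\Delta=1/P^2$ is

$$
\Delta(x,y)=\frac{e^{-i\Phi}}{4\pi^2}\Big[\frac1{X^2}+\frac\eta2\phi_1\phi_2\Big].\tag{A.2}
$$

At first order this is the Fourier transform of $-2\epsilon\cdot k/[k^2(k+p)^2]$.

At second order, let $d_1,d_2$ be the outer denominators and $d_0,d_0'$ the intermediate ones for the two photon orderings. They satisfy $k_\perp^2=d_1d_2-d_0d_0'$ and $d_0+d_0'=d_1+d_2-1$, where $\perp$ denotes components orthogonal to $p_1$ and $p_2$. The diagrams therefore sum to

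$$
\frac{2\eta}{d_1d_2}\Big[k_\perp^2\Big(\frac1{d_0}+\frac1{d_0'}\Big)-1\Big]=2\eta\Big[\frac1{d_0}+\frac1{d_0'}-\frac1{d_1}-\frac1{d_2}\Big].
$$

The Fourier transform is $\eta(X^2-X_\perp^2)\phi_1\phi_2/(8\pi^2X^2)$. This is the bilinear term of Eq. (A.2), since $(\epsilon_1\cdot X)(\epsilon_2\cdot X)=\eta X_\perp^2/2$.

**Light loop.** For one chirality, the squared Dirac operator has no spin coupling to the self-dual field. The quark loop is thus $-2$ times a scalar loop, plus a term with two spin couplings to the gluons:

$$
\Pi_{\mu\nu}=2C_{\mu\nu}-2(w\delta_{\mu\nu}-k_{2\mu}k_{1\nu})W+\text{contact terms}.\tag{A.3}
$$

We have omitted a Levi-Civita term, which vanishes against Eq. (A.1). In position space,

$$
W=\Delta(x,y)\Delta(y,x),\qquad C_{\mu\nu}=(\nabla_x^{(1)}-\nabla_x^{(2)})_\mu(\nabla_y^{(1)}-\nabla_y^{(2)})_\nu\,\Delta(x,y)\Delta(y,x),
$$

where $\nabla^{(i)}$ is the covariant derivative acting on the $i$-th factor.

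By power counting, the contact terms do not depend on the gluon momentum. They are fixed by the condition $\Pi_{\mu\nu}\to0$ at large gluon momentum. This condition holds because every non-trivial gauge-invariant operator in the short-distance expansion of two quark currents has dimension at least three.

Put $\kappa=k_1+\alpha p_1+\beta p_2$ and $\mathcal D=\kappa^2$, and remove an overall factor $\eta/(4\pi^2)$. Equation (A.2) gives $W=\langle1/\mathcal D\rangle$.

Self-duality implies that $P_\mu\Delta P_\mu$ is a contact term. Hence $C_{\mu\mu}=-\partial_x\cdot\partial_yW$, which is $wW$ in momentum space. Therefore

$$
\Pi_{\mu\mu}=-4\big(1+w\langle1/\mathcal D\rangle\big).\tag{A.4}
$$

Current conservation gives $k_{2\mu}k_{1\nu}\Pi_{\mu\nu}=q_\mu q_\nu\Pi_{\mu\nu}$. Since $q\cdot A=0$, only ordinary derivatives $\partial=q\cdot\partial$ enter, and

$$
q_\mu q_\nu C_{\mu\nu}=W\,[\partial_x\partial_y\ln W-4\,\partial_x\Phi\,\partial_y\Phi].
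$$

With $\gamma=(\alpha+\beta)/2$, its bilinear part is

$$
\frac{\eta\,e^{iq\cdot y}}{16\pi^4X^4}\Big\langle e^{i(\alpha p_1+\beta p_2)\cdot X}\Big[2-\frac{8(q\cdot X)^2}{X^2}+2i(1-2\gamma)\,q\cdot X-\gamma\bar\gamma X^2+\frac{\alpha\bar\beta+\bar\alpha\beta}2X_\perp^2\Big]\Big\rangle .
$$

Up to a factor $4\pi^2$, the required Fourier transforms are

$$
\frac1{X^2}\to\frac1{\mathcal D},\qquad\frac{X_\mu}{X^4}\to\frac{i\kappa_\mu}{2\mathcal D},\qquad\frac{X_\perp^2}{X^4}\to\frac1{\mathcal D}-\frac{k_\perp^2}{\mathcal D^2},\qquad\frac2{X^4}-\frac{8(q\cdot X)^2}{X^6}\to\frac{(q\cdot\kappa)^2}{\mathcal D}.
$$

Let $\alpha'=\alpha-\frac12$ and $\beta'=\beta-\frac12$, and denote derivatives of $\mathcal D$ by subscripts. Using $2q\cdot\kappa=\mathcal D_\alpha+\mathcal D_\beta$ and $k_\perp^2/\mathcal D^2=\partial_\alpha\partial_\beta\ln\mathcal D$, we obtain

$$
\tfrac12q_\mu q_\nu\Pi_{\mu\nu}=\Big\langle\frac{\frac14(\mathcal D_\alpha+\mathcal D_\beta+\alpha'+\beta')^2-\alpha'\beta'+r^2}{\mathcal D}-\big(\tfrac14-\alpha'\beta'\big)\partial_\alpha\partial_\beta\ln\mathcal D\Big\rangle+\text{const}.
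$$

The term $r^2$ comes from the spin term in Eq. (A.3). We have

$$
\mathcal D=\mathcal D_\alpha\mathcal D_\beta+k_\perp^2,\qquad k_\perp^2=r^2+\tfrac14(\mathcal D_\alpha-\mathcal D_\beta+\alpha'-\beta')^2,
$$

so the numerator equals $\mathcal D+\beta'\mathcal D_\alpha+\alpha'\mathcal D_\beta$. Integration by parts gives $\langle\beta'\partial_\alpha\ln\mathcal D\rangle=\frac12\langle(\frac14-\beta'^2)\partial_\alpha\partial_\beta\ln\mathcal D\rangle$, and likewise for $\alpha\leftrightarrow\beta$. Hence

$$
q_\mu q_\nu\Pi_{\mu\nu}=-\big\langle(\alpha-\beta)^2k_\perp^2/\mathcal D^2\big\rangle .\tag{A.5}
$$

We now close the gluon loop with $-\frac12(N_c^2-1)\int d^4K/[(2\pi)^4\tau_1\tau_2]$ and restore the light-loop factor $16\pi^2\alpha_s\alpha_{\rm em}T_FQ_k^2$. The result is

$$
F=N_cC_FT_F\int_K\frac{1}{\tau_1^{1+u_1}\tau_2^{1+u_2}}\Big[(wf+g)\Big(1+\Big\langle\frac w{\mathcal D}\Big\rangle\Big)-\frac f4\Big\langle\frac{(\alpha-\beta)^2k_\perp^2}{\mathcal D^2}\Big\rangle\Big].\tag{A.6}
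$$

## B Integration over the gluon momentum

Set $K=-k_1$, so that $\mathcal D=(K-Y)^2$ with $Y=\alpha p_1+\beta p_2$. We first take $z<0$ and $0<{\rm Re}\,u_i<1$, where all terms below converge separately.

For a function $S(\tau_1,\tau_2)$ occurring in Eq. (A.6), define $V(\alpha,\beta)=\int_KS/\mathcal D$. This is a Feynman integral with external invariants $\alpha\beta$, $\bar\alpha\bar\beta$ and $1$. They are positive on the open unit square, so $V$ is analytic there.

For $\alpha=\beta^*=Y_4+i\varrho$, the vector $Y$ is real and Euclidean, with component $Y_4$ along $q$ and distance $\varrho$ from that axis. We derive identities at such points and continue them to the square.

For real $Y$ we have $\mathcal D=b-2r\varrho\cos\theta$ and $k_\perp^2=r^2\sin^2\theta$, where

$$
b=\tau_1-\tfrac12(\alpha+\beta)(1+\tau_1-\tau_2)+\alpha\beta .
$$

An integration by parts in $\cos\theta$ permits the replacement

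$$
-\tfrac12(\alpha-\beta)^2k_\perp^2/\mathcal D^2\;\to\;b/\mathcal D-1 .\tag{B.1}
$$

Only integrals of the type $V$, with polynomial weights in $\alpha$ and $\beta$, remain.

By axial symmetry, the Poisson equation $\Box_YV=-4S$ becomes

$$
\partial_\alpha\partial_\beta[(\alpha-\beta)V]=-(\alpha-\beta)\,S(\alpha\beta,\bar\alpha\bar\beta).
$$

For real $\alpha>\beta$ this is a wave equation with Cauchy data on the diagonal. Its solution is

$$
(\alpha-\beta)V(\alpha,\beta)=\int_\beta^\alpha d\gamma\,V(\gamma,\gamma)+\iint_{\beta<\chi<\xi<\alpha}d\xi\,d\chi\,(\xi-\chi)\,S(\xi\chi,\bar\xi\bar\chi).\tag{B.2}
$$

On the diagonal, $V(\gamma,\gamma)=\int_KS/|\xi-\gamma|^2$ is an ordinary Euclidean integral, with $\xi$ the complex variable of region $E$. Its measure is $\int_K=\frac1\pi\int_Er\,d\tau_1d\tau_2$. The second term of Eq. (B.2) lies in region $D$, where $(\xi-\chi)\,d\xi\,d\chi=d\tau_1d\tau_2$.

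For the two weights $\omega=1$ and $\omega=b$, define

$$
\Theta_\omega(\lambda,\nu)=2\int_\lambda^1d\alpha\int_0^\nu d\beta\,\frac{\omega}{\alpha-\beta}.
$$

Integrating Eq. (B.2) over the square gives

$$
I_D=\Theta_1(\xi,\chi),\qquad N_D=\Theta_b(\xi,\chi),
$$

$$
I_E=\int_0^1d\gamma\,\frac{\Theta_1(\gamma,\gamma)}{|\xi-\gamma|^2},\qquad N_E=\int_0^1d\gamma\,\frac{\Theta_b(\gamma,\gamma)}{|\xi-\gamma|^2}-1 .
$$

The double primitives of $1/(\alpha-\beta)$ and $b/(\alpha-\beta)$ are

$$
-(\alpha-\beta)\ln(\alpha-\beta)\qquad\text{and}\qquad\tfrac19(\alpha-\beta)^3-R(\alpha,\beta)\ln(\alpha-\beta).
$$

Here $R(\alpha,\beta)=\int_\beta^\alpha(\xi-t)(\chi-t)\,dt$, with $\chi=\xi^*$ on $E$. Evaluating the primitives at the four corners gives Eqs. (3.4) and (3.5).

On $E$ they give

$$
\Theta_1=-2\gamma\ln\gamma-2\bar\gamma\ln\bar\gamma,\qquad\Theta_b=-2R(\gamma,0)\ln\gamma-2R(1,\gamma)\ln\bar\gamma-\tfrac23\gamma\bar\gamma,
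$$

where $3R(\gamma,0)=(\gamma-{\rm Re}\,\xi)|\xi-\gamma|^2+2r^2\gamma+\tau_1{\rm Re}\,\xi$. The term with $R(1,\gamma)$ follows from $\gamma\to\bar\gamma$, $\xi\to\xi'$. Equations (3.2) and (3.3) then follow from

$$
\frac1{|\xi-\gamma|^2}=\frac1r\,{\rm Im}\frac1{\gamma-\xi},\qquad\int_0^1\frac{\ln\gamma\,d\gamma}{\gamma-\xi}={\rm Li}_2\frac1\xi .
$$

It remains to establish convergence. Away from the cut, $|1-4z\Omega|^{-1}\le\text{const}/\Omega$. Thus $|f|$ and $|g|/\tau_1$ are bounded by a multiple of the massless triangle function $\int dx\,dy/\Omega$. That function has only logarithmic singularities and falls like $\ln\tau/\tau$ on $E$. For the kernels:

- On $D$, $|N_D|\le I_D$, and $\delta I_D/(\tau_1\tau_2)$ is at most logarithmically singular.
- On $E$, $I_E$ and $N_E$ are at most logarithmically singular at $\xi=0,1$.
- At large $\tau$, both $1+wI_E$ and $N_E$ are $O(1/\tau)$.

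This proves Eq. (3.1) in the stated domain. For $z<0$ the same bound reads $-4z/(1-4z\Omega)\le1/\Omega$. Dominated convergence then proves the high-energy limit.

## C Moments of the kernels

Let $\nu_i=1+u_i$, and let $V_4$ and $V_6$ be the integrals of $1/\mathcal D$ and $k_\perp^2/\mathcal D^2$ against $\tau_1^{-\nu_1}\tau_2^{-\nu_2}$. The second is a six-dimensional triangle, and both are given by

$$
V_d=\frac{\Gamma(\nu_1+\nu_2-1)}{\Gamma(\nu_1)\Gamma(\nu_2)}\int d^3x\,\delta\big(1-\textstyle\sum x_i\big)\,\dfrac{x_0^{d/2-2}x_1^{\nu_1-1}x_2^{\nu_2-1}}{(x_1x_2+x_0x_1\alpha\beta+x_0x_2\bar\alpha\bar\beta)^{\nu_1+\nu_2-1}} .
$$

We need $J_4=\langle V_4\rangle$ and $J_6=-\frac12\langle(\alpha-\beta)^2V_6\rangle$. We normalise them by the bubble integrals $G_4=G$ and $G_6=-\varpi G/[(1-u)(2-u)(3-u)]$.

Integration by parts with $\partial_K\cdot K$ gives

$$
(d-2\nu_1-\nu_2)V_d-\nu_2V_d(\nu_1-1,\nu_2+1)+\nu_2V_d(\nu_1,\nu_2+1)=(d-2+\alpha\partial_\alpha+\beta\partial_\beta)V_d .
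$$

After multiplication by the respective weight, the right-hand side is a total derivative. Its integral reduces to the edges $\alpha=1$ and $\beta=1$, where $x_1$ factors out of the denominator. With $\hat\psi=\psi(2-\nu_1)-\psi(\nu_2)$, the right-hand sides for $J_4$ and $J_6$ are

$$
2\int_0^1d\beta\,V_4(1,\beta)=-2G_4\,\frac{3-\nu_1-\nu_2}{1-\nu_2}\,\hat\psi,
$$

$$
-\int_0^1d\beta\,\bar\beta^2V_6(1,\beta)=-G_6\,\frac{5-\nu_1-\nu_2}{2-\nu_2}\Big[2\hat\psi+\frac{\nu_2}{2-\nu_1}+\frac{1-\nu_1}{1-\nu_2}\Big].
$$

Write each relation at $(\nu_1,\nu_2-1)$ and combine it with its mirror image under $1\leftrightarrow2$. This is a $2\times2$ linear system for the backward differences $\Delta_i$ in $u_i$ of $j_d=J_d/G_d$. Its solution is

$$
\Delta_1j_4=\frac C{1-u}-\frac\Psi{1-u_1},\qquad
\Delta_1j_6=\frac C{2-u}-\frac1{2-u_1}\Big[\Psi+\frac{u_2}{1-u_1}-\frac{u_1}{1-u_2}\Big],\tag{C.1}
$$

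together with the mirror relations. The shift $u_1\to u_1-1$ leaves $C$ unchanged and sends $\Psi$ to $\Psi+2/(1-u_1)$. It follows that Eqs. (C.1) are satisfied by

$$
j_4=j,\qquad j_6=j-\frac{uC}{1-u}+\frac{(u_1-u_2)\Psi+(1-u)(4-u)}{\varpi}.\tag{C.2}
$$

We now show that these are the correct solutions. Consider the tube $-\frac14\le{\rm Re}\,u_i\le\frac34$.

1. By Appendix B, $J_d$ is holomorphic and bounded in the tube. The function $1/G_d$ is holomorphic there and grows polynomially.
2. The expressions (C.2) are also holomorphic in the tube, with polynomial growth. Their poles at $u_i=0$ cancel, and those at $u=0$ and $u=1$ are removed by the zeros of $C$.
3. The difference between $J_d/G_d$ and (C.2) has period one in both variables. It therefore extends to an entire function of polynomial growth, and is constant.
4. On $u=0$, both $1/G_d$ and the expressions (C.2) vanish. The constant is zero.

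Finally, multiplication by $w$ acts on moments as $\frac12(1-\mathbf 1^--\mathbf 2^-)$, where $\mathbf i^-$ lowers $u_i$ by one. Hence

$$
\mathcal B=G+\tfrac12(1-\mathbf 1^--\mathbf 2^-)J_4,\qquad\mathcal A=\tfrac12(1-\mathbf 1^--\mathbf 2^-)\mathcal B+\tfrac12J_6 .
$$

Inserting Eqs. (C.1) and (C.2) gives Eqs. (3.8) and (3.9).

## D Large-mass expansion

For small $z$, Eq. (A.6) separates into the regions $K\sim q$ and $K\sim M$ [14]. The $u_i$ regulate each region.

For $K\sim q$, Eq. (2.3) gives

$$
f=\tfrac23+4z\,\frac{7+11(\tau_1+\tau_2)}{180}+\dots,\qquad g=-4z\,\frac{\tau_1\tau_2}{90}+\dots
$$

These produce the terms with $\mathcal A$ and $\mathcal B$ in Eqs. (3.10) and (3.11).

For $K\sim M$, measure $K$ from $q/2$. Let $\tau=K^2$, and let $c$ be the cosine of the angle between $K$ and $q$, so that $c^2$ and $c^4$ average to $\frac14$ and $\frac18$. Then

$$
1+wI_E=\frac1\tau\Big[\frac14-\frac{4c^2-1}{18}\Big]+\dots,\qquad N_E=-\frac{1-c^2}{18\tau}+\dots
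$$

The $\tau^{-2}$ term of the first expression averages to zero. Up to terms odd in $c$, the gluon propagators give

$$
\tau^{-2-u}\Big[1-\frac{2+u}{4\tau}+\frac{(u_1-u_2)^2+2+u}{2\tau}\,c^2+\dots\Big].
$$

Put $\sigma=x+y$, $\lambda=\sigma\bar\sigma$, $t=-4z\tau$, $U=1/(1+\lambda t)$ and $n_0=2\bar\sigma(1+2\sigma)$. After symmetrising $g$ in the two gluons,

$$
wf+g=\int_0^1\sigma\,d\sigma\Big\{-\tau n_0U+\Big(\frac{\bar\sigma}2+\frac{\sigma^2}3\Big)U+\frac{n_0}4\Big(\sigma-\frac{\sigma^2}3\Big)tU^2+\frac{c^2}3\Big[2(\sigma-2\sigma^2)\lambda tU^2-n_0\lambda^2t^2U^3\Big]\Big\}+\dots
$$

The $\tau$ and $\sigma$ integrals are Beta functions. The leading term gives $(-4z)^uh$.

At the next order, let $m=1+u$ and $\Lambda=(m+1)/(4m+6)$. In units of $(-4z)^{1+u}h$, the contributions are:

| Source | Contribution |
|---|---|
| Vertex correction, $c^0$ term | $\frac14\big(\frac16-\frac m2+\frac{m\Lambda}3\big)$ |
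| Vertex correction, $c^2$ term | $\frac7{144}\big(\frac m3-\frac23m(m+1)\Lambda\big)$ |
| Gluon propagators | $\frac\Lambda{72}\big[11(m+1)-7(u_1-u_2)^2\big]$ |
| Second kernel | $-\frac1{48}\big(\frac13+2\Lambda\big)$ |

Their sum gives the last line of Eq. (3.11).

The poles at $u=0$ cancel between the two regions. Equations (3.12)–(3.14) follow by Taylor expansion, using

$$
j=u\Big[6\zeta_3+\tfrac12\zeta_4u+(10\zeta_5-2\zeta_2\zeta_3)u^2-20\zeta_5\,p+\dots\Big].
$$
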